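\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,float}
\usepackage[ruled,noend,linesnumbered]{algorithm2e}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Otil}{\widetilde{O}}
\newcommand{\tA}{\widetilde{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\nnz}{nnz}
\DeclareMathOperator{\rd}{rd}

\title{Optimal Online Sparsification in Matrix Multiplication Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In online spectral sparsification, the rows of a matrix $A\in\R^{n\times d}$ are revealed one at a time, and each must at once be discarded or kept with a final weight. Cohen, Musco, and Pachocki \cite{CMP16} showed that $\Omega(d\eps^{-2}\log d)$ rows are needed to maintain a $(1\pm\eps)$-approximation. Goranci, Kyng, Probst Gutenberg, Zhao, and Z\"ocklein \cite{GKP26a} recently proved that leverage score sampling, which keeps a $\log d$ factor more, is robust to adaptive adversaries. Existing online algorithms for general matrices spend at least $d^2$ time on every row they keep, and hence at least $d^3$ time in total.

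In this paper, we give an algorithm that is robust to adaptive adversaries, keeps the optimal number $O(d\eps^{-2}\log d)$ of rows, and runs in total time
\[
\Otil\big(\nnz(A)+d^{\omega}\eps^{-2}\big).
\]
For constant $\eps$, this matches the fastest known \emph{offline} algorithms up to logarithmic factors.

Our main technical contribution is a sampling rule that removes the logarithmic loss of matrix concentration by adding $O(\log\log n)$ moments of the current error to the leverage score. These moments can be read off from quadratic forms in the inverses of a few well-conditioned perturbations of $A^\top A$. We maintain such forms in amortized time $\Otil(d^{\omega-1})$ per update, which is less than the cost of one matrix-vector product. For graphs on $d$ vertices and constant $\eps$, the same rule gives a robust online sparsifier of optimal size in time $\Otil(d^2)$, which is near-linear for dense streams.
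\end{abstract}

\section{Introduction}

A matrix $\tA$ is a $(1\pm\eps)$-spectral approximation of $A\in\R^{n\times d}$ if
\[
(1-\eps)A^\top A\preceq \tA^\top\tA\preceq(1+\eps)A^\top A .
\]
We call it a sparsifier if its rows are reweighted rows of $A$. When all of $A$ is available, both the size of sparsifiers and the time to find them are well understood. Sampling by leverage scores gives $O(d\eps^{-2}\log d)$ rows \cite{SS11}, and the barrier method of Batson, Spielman, and Srivastava (BSS) gives $O(d\eps^{-2})$ rows \cite{BSS12}. For constant $\eps$, both sizes can be achieved in time $\Otil(\nnz(A)+d^\omega)$ \cite{CLM15,LS17}, where $\omega<2.38$ is the exponent of matrix multiplication.

\paragraph{Online Sparsification.}
In the online model of \cite{CMP16}, the rows $a_1,\dots,a_n$ form a stream, and the decision about $a_i$ is made before $a_{i+1}$ is seen and is never revised. Writing $A_i$ for the first $i$ rows, the natural sampling weight is the online leverage score
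\[
\tau^{\mathrm{OL}}(a_i)=a_i^\top(A_i^\top A_i)^\dagger a_i .
\]
These scores sum to $O(d\log d)$.\footnote{In the abstract and introduction, the entries of $A$ are integers, and they and $n$ are polynomially bounded in $d$. Theorem~\ref{thm:fast} covers real matrices. Running times count arithmetic operations.} Matrix concentration costs a further logarithm, so this approach keeps $O(d\eps^{-2}\log^2d)$ rows. In \cite{CMP16} it is also shown that a randomized online version of BSS keeps $O(d\eps^{-2}\log d)$ rows of a fixed stream in expectation, and that this is optimal unless $\eps$ is below the order of $d^{-1/2}$.

\paragraph{Robust Online Sparsification.}
An algorithm is robust if its guarantees hold when each row is chosen by an adversary who has seen the sparsifier built so far. A deterministic algorithm with $O(d\eps^{-2}\log^2d)$ rows was given in \cite{BDM20}. Goranci et al.\ \cite{GKP26a} then proved that plain online leverage score sampling is robust, by means of a Freedman inequality in which the normalization changes with the stream. They also obtained small working memory and, for graphs, near-linear time at the price of further logarithmic factors in the size.

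\paragraph{Running Time.}
For general matrices, online algorithms have been polynomially slower than offline ones. Each kept row changes the inverse that defines all later scores. Updating this inverse, or only applying it to one vector, takes $d^2$ time. Fast matrix multiplication does not obviously help, because the next row is revealed only after the current decision. Jiang, Peng, and Weinstein \cite{JPW23} used sketching to process \emph{discarded} rows in input-sparsity time. They obtained total time $\Otil(\nnz(A)+d^3)$ for fixed streams and $\Otil(\nnz(A)+d^5)$ for adaptive ones. The online BSS algorithm is harder still to speed up, since it inverts barrier matrices that may come close to being singular.

\paragraph{Our Contribution.}
We show that optimal size, robustness, and the offline running time can be achieved by one algorithm.

\begin{theorem}\label{thm:intro}
Let $\eps\in(0,1)$, and let the rows of $A\in\R^{n\times d}$ arrive as an adaptive stream. There is an online algorithm whose output $\tA_i$ satisfies, with high probability and for all $i$,
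\[
(1-\eps)A_i^\top A_i\preceq \tA_i^\top\tA_i\preceq(1+\eps)A_i^\top A_i .
\]
It keeps $O(d\eps^{-2}\log d)$ rows and runs in total time $\Otil(\nnz(A)+d^\omega\eps^{-2})$.
\end{theorem}

Up to logarithmic factors, this is the time to read the input and form the Gram matrix of the output. Table~\ref{tab:compare} compares it with earlier bounds.

The proof has two parts. The first is a new sampling rule. Let $E$ be the current error and $v$ the new row, both in the current isotropic position. The leverage score is $v^\top v$. We sample instead according to
\[
v^\top v+v^\top(8E/\eps)^2v+\dots+v^\top(8E/\eps)^{r}v,\qquad r=O(\log\log n).
\]
For $r=0$ this is the score analyzed in \cite{GKP26a}. The infinite series is, up to scaling, the score of online BSS. We show that $O(\log\log n)$ terms already give the optimal size. Because the degree is so low, the score can be recovered from quadratic forms in the inverses of matrices that stay close to $A_i^\top A_i$, evaluated to inverse polylogarithmic accuracy.

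The second part is a data structure for these quadratic forms. It never applies an up-to-date inverse to a new row. To serve the next $k$ updates, it uses a sketch of the inverse with only $\Otil(k)$ rows, and it applies updates to the sketch in batches.

The sampling rule also reduces optimal online sparsification of graphs to incremental effective resistance queries. With the oracle of \cite{GKP26b}, this gives the following.

\begin{theorem}\label{thm:introGraph}
Fix $\eps\in(0,1)$. For an adaptive stream of at most $d^2$ edges on $d$ vertices with weights in $[1,d^{O(1)}]$, there is an online algorithm that with high probability maintains a $(1\pm\eps)$-spectral sparsifier with $O(d\eps^{-2}\log d)$ edges in total time $\Otil(d^2)$.
\end{theorem}

We do not obtain optimal size and near-linear time together on sparse graph streams. By Theorem~\ref{thm:graph}, a robust incremental resistance oracle with near-linear total time would suffice.

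\begin{table}[H]
\centering
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{r|c|c|c}
Reference & Number of rows & Robust & Total time\\ \hline
Leverage scores \cite{CMP16,GKP26a} & $O(d\log^2d)$ & Yes & $O(nd^2)$\\
Online BSS \cite{CMP16} & $O(d\log d)$ & No & $O(nd^2)$\\
\cite{BDM20} & $O(d\log^2d)$ & Yes & $n\cdot\mathrm{poly}(d)$\\
\cite{JPW23} & $\Otil(d)$ & No & $\Otil(\nnz(A)+d^3)$\\
\cite{JPW23} & $\Otil(d^2)$ & Yes & $\Otil(\nnz(A)+d^5)$\\
Theorem~\ref{thm:intro} & $O(d\log d)$ & Yes & $\Otil(\nnz(A)+d^\omega)$
\end{tabular}
\caption{Online algorithms for constant $\eps$. ``No'' means that the published analysis is for fixed streams. The first two times are those of an implementation with explicit inverses.}
\label{tab:compare}
\end{table}

\paragraph{Related Techniques.}
Randomized barrier scores go back to Lee and Sun \cite{LS15} and to \cite{CMP16}. From \cite{GKP26a} we take the view that each new row contracts the normalized error. That paper uses the fact that the contraction does no harm, whereas we use the negative drift that it creates. Our data structure combines the dyadic blocks of the logarithmic method \cite{BS80} with an update of a low-rank factor familiar from ensemble square root filters \cite{TAB03}. Its robustness follows from a union bound over computation paths, as in \cite{BJWY20}, which we apply separately to each block. Storjohann and Yang \cite{SY15} used fast matrix multiplication for a related online problem in exact linear algebra.

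\section{Preliminaries}

\paragraph{Vectors and Matrices.}
We write $\|\cdot\|$ for the Euclidean and operator norms, $\preceq$ for the Loewner order, and $[\zeta^j]f$ for the coefficient of $\zeta^j$ in a power series $f$. We fix $\omega\in(2,3]$ such that $s\times s$ matrices can be multiplied in $O(s^\omega)$ operations. Inversion and Cholesky factorization of positive definite matrices, and inversion of triangular matrices, then take the same time.

\paragraph{Model.}
We work on a real RAM that can take square roots and draw Gaussian samples. We do not analyze bit complexity. The algorithm knows an upper bound $n\ge\max\{d,32\}$ on the number of rows, input rows are nonzero, and $\Otil$ hides powers of $\log n$. In the analysis we pad streams to length $n$ with zero rows.

The adversary has unlimited computational power and sees which rows were kept and with which weights. It does not see the algorithm's private memory. By fixing its random bits, we may take it to be deterministic.

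\paragraph{Sampling processes.}
A \emph{sampling process} consists of a filtration $(\cF_i)$, $\cF_{i-1}$-measurable rows $a_i\in\R^d$ and probabilities $p_i\in(0,1]$, and $\cF_i$-measurable bits $\xi_i$ with $\E[\xi_i\mid\cF_{i-1}]=p_i$. The matrix $\tA_i$ has the rows $a_j/\sqrt{p_j}$ with $j\le i$ and $\xi_j=1$. We fix a regularization parameter $\delta>0$, on which no size or time bound will depend, and set
\[
K_i=\delta I+A_i^\top A_i,\qquad D_i=\tA_i^\top\tA_i-A_i^\top A_i,\qquad E_i=K_i^{-1/2}D_iK_i^{-1/2}.
\]
With $z_i=\xi_i/p_i-1$ we have $D_i=D_{i-1}+z_ia_ia_i^\top$, and
\begin{equation}\label{eq:z}
\E[z_i\mid\cF_{i-1}]=0,\qquad \E[z_i^2\mid\cF_{i-1}]\le1/p_i,\qquad |z_i|\le1/p_i .
\end{equation}
Let $v_i=K_{i-1}^{-1/2}a_i$. Let $\mu_i$ be the measure on $\R$ that places mass $\langle u,v_i\rangle^2$ at $\lambda$ for each pair $(\lambda,u)$ in an orthonormal eigendecomposition of $E_{i-1}$. Its moments are
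\[
m_{i,j}=\int\lambda^j\,d\mu_i=v_i^\top E_{i-1}^jv_i=a_i^\top(K_{i-1}^{-1}D_{i-1})^jK_{i-1}^{-1}a_i .
\]
We write $\tau_i=m_{i,0}$ and $\bar\tau_i=\min\{1,\tau_i\}$. By the Sherman--Morrison formula,
\begin{equation}\label{eq:taubar}
\bar\tau_i\le\frac{2\tau_i}{1+\tau_i}=2a_i^\top K_i^{-1}a_i\le2\tau^{\mathrm{OL}}(a_i).
\end{equation}

\paragraph{Concentration inequalities.}
Ville's inequality says that a nonnegative supermartingale started at $x_0$ ever reaches $x$ with probability at most $x_0/x$. We also use two standard facts.

\begin{lemma}\label{lem:scalar}
If $Y_i\in[0,1]$ is $\cF_i$-measurable, then with probability at least $1-n^{-2}$,
\[
\textstyle\sum_{i\le n}Y_i\le2\sum_{i\le n}\E[Y_i\mid\cF_{i-1}]+2\ln n .
\]
\end{lemma}
\begin{proof}
Since $e^y\le1+2y$ on $[0,1]$, the process $\exp\sum_{j\le i}(Y_j-2\E[Y_j\mid\cF_{j-1}])$ is a supermartingale.
\end{proof}

\begin{lemma}[Gaussian subspace embedding, see \cite{Woo14}]\label{lem:embed}
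There is a constant $C_0$ such that the following holds for $\eta\in(0,1/2]$ and $x\ge1$. Let $\Pi$ have $s\ge C_0\eta^{-2}(k+x)$ rows and independent $N(0,1/s)$ entries. For a fixed subspace of dimension at most $k$, with probability at least $1-e^{-x}$ all its vectors $u$ satisfy
\[
(1+\eta)^{-1}\|u\|^2\le\|\Pi u\|^2\le(1-\eta)^{-1}\|u\|^2 .
\]
\end{lemma}

\paragraph{Misc.}
Throughout, $q$ is the least even integer with $q\ge4\log_2n$, and $r$ is the least even integer with $2^r\ge q$. Thus $q\le n$ and $2\le r=O(\log\log n)$. We let $\rd(x)$ be the least number in $\{1,\frac12,\frac14,\dots\}$ that is at least $\min\{1,\max\{x,1/n\}\}$. For $x\ge0$ it satisfies $\min\{1,x\}\le\rd(x)\le2\min\{1,x\}+2/n$.

\section{Online Row Sampling with Corrected Scores}

\subsection{Main Theorem \& Algorithm}

In this section we give the sampling rule and state its guarantees, leaving the running time to Section~\ref{sec:fast}. Our bounds are in terms of the quantity
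\[
T=\sum_{i}\tau^{\mathrm{OL}}(a_i),
\]
which is at least $1$ and is bounded as follows.

\begin{theorem}[\cite{CMP16,WY22}; see {\cite[Theorem 3.1]{GKP26a}}]\label{thm:sum}
We have $T=O(d\log(2\kappa^{\mathrm{OL}}))$, where $\kappa^{\mathrm{OL}}=\|A\|\max_i\|A_i^\dagger\|$. If the entries of $A$ are integers bounded by $n^{O(1)}$, then $T=O(d\log n)$.
\end{theorem}

For $\eps\in(0,1)$, put $\gamma=\eps/8$ and $\rho=64/\gamma^2$. The \emph{corrected score} of $a_i$ is
\begin{equation}\label{eq:sigma}
\sigma_i=\sum_{j=0,2,\dots,r}\frac{m_{i,j}}{\gamma^{j}} .
\end{equation}
All terms are nonnegative, and the first is $\tau_i$. The others are large when $a_i$ has a substantial component in directions where the relative error already exceeds $\gamma$. Note that $\rho$ contains no logarithm.

\begin{algorithm}[H]
\caption{$\textsc{CorrectedSample}(\eps)$}\label{alg:sample}
\DontPrintSemicolon
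\For{$i=1,2,\dots,n$}{
Choose any $p_i\in(0,1]$ with $\min\{1,\rho\sigma_i\}\le p_i\le6\min\{1,\rho\sigma_i\}+2/n$.\;
With probability $p_i$, append $a_i/\sqrt{p_i}$ to $\tA$.\;
}
\end{algorithm}

\begin{theorem}\label{thm:main}
Consider a sampling process whose probabilities satisfy the bounds of Algorithm~\ref{alg:sample}. With probability at least $1-3n^{-2}$, we have $\|E_i\|\le\eps$ for all $i$, and the number of kept rows is $O\big(\eps^{-2}(\sum_i\bar\tau_i+\log n)\big)$.
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:main}}

We use two bounds, which are proved in Section~\ref{sec:trace}. The first says that the logarithmic oversampling factor $q$ has to be paid only on the part of a row that lies in directions of large error.

\begin{theorem}\label{thm:conc}
Let $\theta\in(0,1]$ and $\chi_i=\tau_i+q\,\mu_i(\{\lambda:|\lambda|>\theta/2\})$. If a sampling process satisfies $p_i\ge\min\{1,64\chi_i/\theta^2\}$ for all $i$, then with probability at least $1-n^{-2}$ we have $\|E_i\|\le2\theta$ for all $i$.
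\end{theorem}

\begin{remark}\label{rem:plain}
Since $\chi_i\le(q+1)\tau_i$, the hypothesis holds if $p_i\ge\min\{1,64(q+1)\tau_i/\theta^2\}$. This special case is the robustness theorem of \cite{GKP26a}, up to constants.
\end{remark}

The second says that the corrections raise the sum of the scores by only a constant factor.

\begin{theorem}\label{thm:scores}
If a sampling process satisfies $p_i\ge\min\{1,\rho\sigma_i\}$ for all $i$, then with probability at least $1-n^{-2}$,
\[
\sum_i\min\{\sigma_i,1/\rho\}\le2\sum_i\bar\tau_i+4\ln n .
\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\theta=\eps/2=4\gamma$. By Markov's inequality and $2^r\ge q$,
\[
q\,\mu_i(\{|\lambda|>2\gamma\})\le\frac{q\,m_{i,r}}{(2\gamma)^r}\le\frac{m_{i,r}}{\gamma^r}.
\]
Hence $\chi_i\le\sigma_i$. As $\rho\ge64/\theta^2$, Theorem~\ref{thm:conc} gives $\|E_i\|\le\eps$ for all $i$. Next, $\sum_ip_i\le6\rho\sum_i\min\{\sigma_i,1/\rho\}+2$. The size bound follows from Theorem~\ref{thm:scores} and from Lemma~\ref{lem:scalar} applied to the bits $\xi_i$.
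\end{proof}

\section{Custom Trace Bounds}\label{sec:trace}

When we analyze a single step $i$, we condition on $\cF_{i-1}$ and drop the index from $a,p,z,\tau,\sigma,\chi,\mu$. We write $m_j$ for $m_{i,j}$.

\subsection{Trace Lemma}

A step changes both the error $D$ and the normalization $K$. Both changes are multiples of $aa^\top$, so their joint effect on every trace power has an exact formula. Let
\[
g(\zeta)=\sum_{j\ge0}m_j\zeta^j=a^\top(K_{i-1}-\zeta D_{i-1})^{-1}a,\qquad f(\zeta)=(1-z\zeta)\,g(\zeta),
\]
where the series converges for small $|\zeta|$.

\begin{lemma}\label{lem:trace}
Let $j\ge2$ be even.
\begin{enumerate}
\item[(a)] If $z=0$, then $\tr E_i^j\le\tr E_{i-1}^j$.
\item[(b)] If $\tau<1$, then
\[
\frac{\tr E_i^j-\tr E_{i-1}^j}{j}=-m_j+z\,m_{j-1}+\sum_{k\ge2}\frac{(-1)^k}{k}\,[\zeta^j]f^k .
\]
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), we have $E_i=CE_{i-1}C^\top$ with $C=K_i^{-1/2}K_{i-1}^{1/2}$. Since $\|C\|\le1$, no singular value increases.

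For (b), note that $K_i-\zeta D_i=K_{i-1}-\zeta D_{i-1}+(1-z\zeta)aa^\top$. The matrix determinant lemma gives
\[
\det(I-\zeta E_i)=\frac{\det(K_i-\zeta D_i)}{\det K_i}=\det(I-\zeta E_{i-1})\cdot\frac{1+f(\zeta)}{1+\tau}.
\]
As $f(0)=\tau<1$, the series $-\log(1+f)=\sum_{k\ge1}(-1)^kf^k/k$ converges uniformly on a small disc around $0$. On such a disc we also have $-\log\det(I-\zeta E)=\sum_{j\ge1}\zeta^j\tr E^j/j$ for $E=E_{i-1}$ and $E=E_i$. Now compare the coefficients of $\zeta^j$. The term $k=1$ contributes $-m_j+zm_{j-1}$.
\end{proof}

The term $-m_j$ is the drift caused by the growth of $K$. In both proofs below, it pays for the terms with $k\ge2$.

\subsection{Concentration without the Logarithm}

\begin{proof}[Proof of Theorem~\ref{thm:conc}]
We show that in every step
\begin{equation}\label{eq:step}
\E[\tr E_i^q\mid\cF_{i-1}]\le\tr E_{i-1}^q+q\theta^q .
\end{equation}
If $p=1$, this follows from Lemma~\ref{lem:trace}(a). So suppose $p<1$. Then $\tau\le\chi\le\theta^2p/64$, and Lemma~\ref{lem:trace}(b) applies.

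Let $N_j=\int\max\{|\lambda|,\theta\}^j\,d\mu$. We claim that for $0\le j\le q$ and $k\ge2$,
\begin{equation}\label{eq:coef}
\big|[\zeta^j]g^k\big|\le k\,(2\chi)^{k-1}N_j .
\end{equation}
Indeed,
\[
\big|[\zeta^j]g^k\big|\le\int\sum_{j_1+\dots+j_k=j}\ \prod_{l=1}^k|\lambda_l|^{j_l}\ d\mu(\lambda_1)\cdots d\mu(\lambda_k).
\]
By symmetry, at the cost of a factor $k$ we may restrict the integral to the region where $|\lambda_1|$ is largest. Put $s=\max\{|\lambda_1|,\theta\}$. In this region the integrand is at most
\[
s^j\prod_{l=2}^k\ \sum_{t=0}^q\Big(\frac{|\lambda_l|}{s}\Big)^t .
\]
The $l$th factor is at most $2$ if $|\lambda_l|\le\theta/2$, and at most $q+1$ otherwise. Its integral is therefore at most $2\chi$, which proves \eqref{eq:coef}.

Let $y=1+|z|/\theta$. Expanding $(1-z\zeta)^k$ and using \eqref{eq:coef} with $N_{q-t}\le\theta^{-t}N_q$ gives
\[
\big|[\zeta^q]f^k\big|\le k\,(2\chi)^{k-1}y^kN_q .
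\]
By \eqref{eq:z}, $y\le2/(\theta p)$ and $\E y^2\le4/(\theta^2p)$. In particular $2\chi y\le1/16$. So the sum over $k\ge2$ in Lemma~\ref{lem:trace}(b) is at most $4\chi y^2N_q$ in absolute value, and its expectation is at most $N_q/4$. Since $q$ is even, $N_q\le m_q+\theta^q\tau$. Together with $\E z=0$, we get
\[
\frac1q\,\E\big[\tr E_i^q-\tr E_{i-1}^q\mid\cF_{i-1}\big]\le-m_q+\frac{m_q+\theta^q\tau}{4}\le\theta^q ,
\]
which is \eqref{eq:step}.

Thus $\tr E_i^q+(n-i)q\theta^q$ is a nonnegative supermartingale that starts at $nq\theta^q$. If $\|E_i\|>2\theta$, its value exceeds $(2\theta)^q$. By Ville's inequality, this ever happens with probability at most $nq2^{-q}\le n^{-2}$.
\end{proof}

\subsection{The Sum of the Corrected Scores}

\begin{proof}[Proof of Theorem~\ref{thm:scores}]
We use the nonnegative potential
\[
\Phi_i=\sum_{j=2,4,\dots,r}\frac{\tr E_i^j}{j\,\gamma^j},
\]
and show that in every step
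\begin{equation}\label{eq:phi}
\E\big[e^{\Phi_i-\Phi_{i-1}}\mid\cF_{i-1}\big]\le\exp\big(\bar\tau-\tfrac12\min\{\sigma,1/\rho\}\big).
\end{equation}

\emph{Case 1: $\rho\sigma\le1$.} Then $p\ge\rho\sigma$ and $\tau\le\sigma<1$. For a power series $u$, let $|u|_\gamma=\sum_{j=0}^r\gamma^{-j}\,|[\zeta^j]u|$. This seminorm is submultiplicative. For odd $j$ we have $2|x|^j\le x^{j-1}+x^{j+1}$, and integrating this with $x=\lambda/\gamma$ gives
\[
\sum_{j=1,3,\dots,r-1}\gamma^{-j}|m_j|\le\sigma .
\]
So $|g|_\gamma\le2\sigma$ and $|f|_\gamma\le2\sigma y$, where now $y=1+|z|/\gamma$. By \eqref{eq:z},
\[
\sigma y\le\frac{2\sigma}{\gamma p}\le\frac1{32},\qquad \sigma^2\,\E y^2\le\frac{4\sigma^2}{\gamma^2p}\le\frac{\sigma}{16}.
\]
Multiply Lemma~\ref{lem:trace}(b) by $\gamma^{-j}$ and sum over $j=2,4,\dots,r$. This yields
\[
\Phi_i-\Phi_{i-1}=-(\sigma-\tau)+zh+Z,
\]
where $h$ is $\cF_{i-1}$-measurable, $|h|\le\sigma/\gamma$, and
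\[
|Z|\le\sum_{k\ge2}\frac{|f|_\gamma^k}{k}\le4\sigma^2y^2 .
\]
Hence $|zh+Z|\le2\sigma y\le1$. Using $e^x\le1+x+x^2$ for $|x|\le1$ and $\E z=0$, we obtain
\[
\E\,e^{zh+Z}\le1+8\sigma^2\,\E y^2\le e^{\sigma/2}.
\]
This proves \eqref{eq:phi} in this case.

\emph{Case 2: $\rho\sigma>1$.} Then $p=1$ and $z=0$. Put $t=1/(\rho\sigma)$. The step has the same effect on $K$ and $D$ as receiving the two rows $\sqrt t\,a$ and $\sqrt{1-t}\,a$ and keeping both with probability one. The first row has corrected score $t\sigma=1/\rho$ and leverage $t\tau\le\bar\tau$. By Case 1 it changes $\Phi$ by at most $\bar\tau-1/(2\rho)$. The second does not increase $\Phi$, by Lemma~\ref{lem:trace}(a). So \eqref{eq:phi} holds again.

By \eqref{eq:phi} and $\Phi_0=0$, the random variable
\[
\exp\Big(\Phi_n+\sum_i\big(\tfrac12\min\{\sigma_i,1/\rho\}-\bar\tau_i\big)\Big)
\]
has expectation at most $1$. The theorem follows from Markov's inequality and $\Phi_n\ge0$.
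\end{proof}

\section{Online Sparsification in Matrix Multiplication Time}\label{sec:fast}

In this section we implement Algorithm~\ref{alg:sample} and prove the following general form of Theorem~\ref{thm:intro}.

\begin{theorem}\label{thm:fast}
Let $\eps\in(0,1)$ and $\delta>0$. There is an online algorithm that, on every adaptive stream of real rows, has the following guarantees with probability at least $1-1/n$.
\begin{enumerate}
\item \textbf{Approximation:} for all $i$, $\ \pm(\tA_i^\top\tA_i-A_i^\top A_i)\preceq\frac\eps2(A_i^\top A_i+\delta I)$.
\item \textbf{Size:} it keeps $O(\eps^{-2}(T+\log n))$ rows.
\item \textbf{Total time:} it runs in time $\Otil(\nnz(A)+d^\omega+\eps^{-2}Td^{\omega-1})$.
\item \textbf{Memory:} it uses $\Otil(d^2)$ words in addition to its output.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:intro}]
Suppose that $\delta$ is at most the least nonzero eigenvalue of every $A_i^\top A_i$. Then $\delta I\preceq A_i^\top A_i$ on the row space of $A_i$, and both Gram matrices vanish on its orthogonal complement. So item 1 gives a $(1\pm\eps)$-spectral approximation.

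If the entries are integers of absolute value at most $M$, the product of the nonzero eigenvalues of $A_i^\top A_i$ is a positive integer, and each eigenvalue is at most $ndM^2$. Hence $\delta=(ndM^2)^{-d}$ is small enough. The size and time bounds follow from Theorem~\ref{thm:sum}.
\end{proof}

\subsection{Corrected Scores from Quadratic Forms}

The moments $m_{i,j}$ are, up to sign, the Taylor coefficients of $\beta\mapsto a_i^\top(K_{i-1}+\beta D_{i-1})^{-1}a_i$. We recover them by interpolation. This amplifies errors exponentially in $r$, which we can afford because $r=O(\log\log n)$.

\begin{lemma}\label{lem:interp}
Let $0<\alpha\le10^{-3}$, let $\eta=\alpha^{2r+1}$, and let $\beta_l=\alpha l/(2r\eps)$ for $l=0,1,\dots,2r$. Suppose that $\|E_{i-1}\|\le\eps$. From $(1\pm\eta)$-approximations of the numbers
\[
a_i^\top(K_{i-1}+\beta_lD_{i-1})^{-1}a_i,\qquad l=0,\dots,2r,
\]
one can compute in $r^{O(1)}$ time a number $\hat\sigma_i\in[\sigma_i/2,\,3\sigma_i/2]$. Consequently, $p_i=\rd(2\rho\hat\sigma_i)$ is a valid choice in Algorithm~\ref{alg:sample}.
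\end{lemma}
\begin{proof}
The given numbers approximate the values at the nodes $t=l/(2r)$ of
\[
G(t)=\int\frac{d\mu_i(\lambda)}{1+\alpha t\lambda/\eps}=\sum_{j\ge0}\Big(-\frac{\alpha}{\eps}\Big)^jm_{i,j}\,t^j .
\]
Since $|m_{i,j}|\le\eps^j\tau_i$, on $[0,1]$ we have $G\le2\tau_i$, and $G$ is within $2\eta\tau_i$ of its Taylor polynomial $P$ of degree $2r$. Let $\hat P$ be the polynomial of degree at most $2r$ that interpolates the given approximations. Then $|\hat P-P|\le4\eta\tau_i$ at every node.

The Lagrange polynomial of the $l$th node is $\prod_{l'\ne l}(2rt-l')/(l-l')$. The absolute values of its coefficients sum to at most $(4r)^{2r}/(l!\,(2r-l)!)$. Summed over $l$, this is $(8r)^{2r}/(2r)!\le(4e)^{2r}\le119^r$. So the absolute values of the coefficients of $\hat P-P$ sum to at most $119^r\cdot4\eta\tau_i$.

As $\gamma=\eps/8$, we have $\sigma_i=\sum_{j=0,2,\dots,r}(8/\alpha)^j\,[t^j]P$. Define $\hat\sigma_i$ by the same formula with $\hat P$. Then
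\[
|\hat\sigma_i-\sigma_i|\le(8/\alpha)^r\cdot119^r\cdot4\alpha^{2r+1}\tau_i=4\alpha\,(952\alpha)^r\tau_i\le\sigma_i/2.\qedhere
\]
\end{proof}

\subsection{Maintaining Quadratic Forms}

We next give a data structure for a matrix $X$ that starts as $\delta I$. The operation $\textsc{Update}(a,c)$ adds $c\,aa^\top$ to $X$, where $c\in\R$ may be negative. The operation $\textsc{Query}(a)$ asks for $a^\top X^{-1}a$. Let $X_t$ be the matrix after $t$ updates. \emph{Period $t$} consists of the queries to $X_t$ and the update that follows them. The user of the data structure may depend on its answers, subject to two promises.
\begin{enumerate}
\item[(P1)] \emph{Near-monotonicity.} There are positive definite matrices $H_0\preceq H_1\preceq\cdots$ with $\frac12H_t\preceq X_t\preceq2H_t$. They need not be known or fixed in advance.
\item[(P2)] \emph{Few choices.} There are an alphabet $\Sigma$ with $|\Sigma|\le n^2$ and, for each string $w$ over $\Sigma$, a set $\cA(w)$ of at most $n$ vectors, all fixed in advance. Each update can be labeled with a symbol so that all vectors used in period $t$ belong to $\cA(w)$, where $w$ lists the labels of the first $t$ updates.
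\end{enumerate}

\begin{theorem}\label{thm:oracle}
Let $\eta\in(0,1/2]$. Under (P1) and (P2), one can process $N\le n$ updates in total time $\Otil(\eta^{-6}(N+d)d^{\omega-1})$ and memory $\Otil(\eta^{-4}d^2)$, and answer each $\textsc{Query}(a)$ in time $\Otil(\eta^{-2}\nnz(a))$. With probability at least $1-n^{-3}$, all answers are correct to within a factor $1\pm\eta$.
\end{theorem}

Let $J=\lceil\log_2d\rceil$, $\eta_0=\eta/(12(J+1))$, and $s_j=\lceil10C_0\,2^j\eta_0^{-2}\ln n\rceil$. At the start and after every $2^J$ updates, we form $X$ explicitly, compute a matrix $R$ with $R^\top R=X^{-1}$, and call $\textsc{Serve}(R,J)$. A call at level $j$ handles $2^j$ consecutive periods.

\begin{algorithm}[H]
\caption{$\textsc{Serve}(R,j)$}\label{alg:serve}
\DontPrintSemicolon
Draw a fresh matrix $\Pi$ with $s_j$ rows as in Lemma~\ref{lem:embed}, and set $S\gets\Pi R$.\;
\eIf{$j=0$}{
Answer each $\textsc{Query}(a)$ with $\|Sa\|^2$. Return after the next update.\;
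}{
$\textsc{Serve}(S,j-1)$.\;
Let $\Delta=\sum c\,aa^\top$ be the sum of the $2^{j-1}$ updates made during that call.\;
Compute the Cholesky factorization $I+S\Delta S^\top=LL^\top$.\;
$\textsc{Serve}(L^{-1}S,j-1)$.\;
}
\end{algorithm}

At low levels, $S^\top S$ has small rank and is far from $X^{-1}$. It has to be accurate only on the span of the few vectors that it will meet. The error must also accumulate additively, since losing a constant factor per level would cost a power of $d$. We therefore measure it as a perturbation of $X$. For $0\le\nu\le1/4$ and a subspace $\cV\subseteq\R^d$, call a matrix $S$ \emph{$\nu$-accurate on $\cV$ at time $t$} if
\[
u^\top(X_t+\nu H_t)^{-1}u\ \le\ \|Su\|^2\ \le\ u^\top(X_t-\nu H_t)^{-1}u\qquad\text{for all }u\in\cV .
\]
In this measure, applying updates to a sketch loses nothing.

\begin{lemma}\label{lem:update}
Let $S$ be $\nu$-accurate on $\cV$ at time $t$. Let $t'\ge t$, and suppose that the range of $\Delta=X_{t'}-X_t$ lies in $\cV$. Then $I+S\Delta S^\top$ is positive definite. If it equals $LL^\top$, then $L^{-1}S$ is $\nu$-accurate on $\cV$ at time $t'$.
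\end{lemma}
\begin{proof}
We may assume $\cV\ne\{0\}$. Let the columns of $U$ be a basis of $\cV$, and write $\Delta=UCU^\top$ with $C$ symmetric. For a matrix $R$ that is injective on $\cV$, put $Y_R=(U^\top R^\top RU)^{-1}$. Then $RU=QY_R^{-1/2}$, where $Q$ has orthonormal columns. The matrix $I+R\Delta R^\top$ acts as $I+Y_R^{-1/2}CY_R^{-1/2}$ in the basis $Q$, and as the identity on the orthogonal complement. So it is positive definite if and only if $Y_R+C$ is, and in that case
\begin{equation}\label{eq:short}
U^\top R^\top(I+R\Delta R^\top)^{-1}RU=(Y_R+C)^{-1}.
\end{equation}

We apply this to $S$ and to $R_\pm=(X_t\pm\nu H_t)^{-1/2}$. The accuracy of $S$ means that $S$ is injective on $\cV$ and $Y_{R_-}\preceq Y_S\preceq Y_{R_+}$. By (P1),
\[
X_{t'}-\nu H_t\succeq(\tfrac12-\nu)H_{t'}\succ0 .
\]
Thus $I+R_-\Delta R_-^\top\succ0$, and hence
\[
0\prec Y_{R_-}+C\preceq Y_S+C\preceq Y_{R_+}+C .
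\]
This shows that $I+S\Delta S^\top\succ0$. Taking inverses and using \eqref{eq:short}, we get for all $u\in\cV$ that
\[
u^\top(X_{t'}+\nu H_t)^{-1}u\le\|L^{-1}Su\|^2\le u^\top(X_{t'}-\nu H_t)^{-1}u .
\]
Replacing $H_t$ by $H_{t'}\succeq H_t$ only weakens both inequalities.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:oracle}]
\emph{The embeddings.} Condition on everything that happens before a call $\textsc{Serve}(R,j)$, and let $k=2^j$. Call a subspace \emph{possible} if it can be obtained by choosing labels for the next $k$ updates, choosing at most one vector from the resulting set $\cA(\cdot)$ of each of the $k$ periods, and taking the span. There are at most $|\Sigma|^k(n+1)^k\le n^{4k}$ possible subspaces, each of dimension at most $k$. They and $R$ are determined before $\Pi$ is drawn.

Apply Lemma~\ref{lem:embed} with $x=9k\ln n$. Except with probability $n^{-5}$, the matrix $\Pi$ embeds $R\cV$ with accuracy $\eta_0$ for every possible $\cV$. There are at most $8n$ calls, so this holds in all of them with probability at least $1-n^{-3}$. We assume this from now on.

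If $R$ is $\nu$-accurate on a possible subspace, then $\Pi R$ is $(\nu+3\eta_0)$-accurate on it at the same time. Indeed, by (P1),
\[
(1+\eta_0)(X_t+\nu H_t)\preceq X_t+(\nu+3\eta_0)H_t,\qquad(1-\eta_0)(X_t-\nu H_t)\succeq X_t-(\nu+3\eta_0)H_t .
\]

\emph{Correctness.} Consider $\textsc{Query}(a)$ in period $t$. For each level $j$, let $\cV_j$ be spanned by $a$ and the vectors of the updates made so far in the current call at level $j$. By (P2), $\cV_j$ is possible for that call, and $\cV_J\supseteq\dots\supseteq\cV_0\ni a$.

We claim that the input $R$ of the current call at level $j$ is $3(J-j)\eta_0$-accurate on $\cV_j$ at the time that call starts. For $j=J$ it is exact. If the claim holds for $j$, then $S=\Pi R$ is $3(J-j+1)\eta_0$-accurate on $\cV_j$. The current call at level $j-1$ receives either $S$ or $L^{-1}S$. In the second case the range of $\Delta$ lies in $\cV_j$, and Lemma~\ref{lem:update} applies. In both cases the claim for $j-1$ follows by restricting to $\cV_{j-1}$. The same induction with $a=0$ shows that every Cholesky factorization exists.

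So the sketch at level $0$ is $\eta/4$-accurate on $\cV_0$ at time $t$. Since $H_t\preceq2X_t$, the answer lies between $(1+\eta/2)^{-1}$ and $(1-\eta/2)^{-1}$ times $a^\top X_t^{-1}a$.

\emph{Time and memory.} A query takes $O(s_0\nnz(a))$ time. In a call at level $j$, we compute $S\Delta S^\top$ from the product of $S$ with the matrix of update vectors. We cut all matrices into blocks of side $O(s_j)$. Not counting recursion, the call then takes time
\[
O\big((d+s_j)s_j^{\omega-1}\big)=\Otil\big(\eta^{-6}d\,2^{j(\omega-1)}\big).
\]
There are $O((N+d)/2^j)$ calls at level $j$, and $2^{j(\omega-2)}=O(d^{\omega-2})$. Summing over levels gives the stated time. The explicit recomputations add $O(d^\omega)$ per $2^J$ updates. We store $X$, the last $2^J$ updates, and the matrices of one call per level.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:fast}}

We cannot afford an update for every row. So we first filter the stream by plain leverage score sampling, and run Algorithm~\ref{alg:sample} on the rows that pass.

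Put $\eps'=\eps/6$ and $\rho'=256(q+1)/\eps'^2$. We use primes for the sampling process of the filter, whose input is $(a_i)$. Its output is a stream $(b_i)$, with $b_i=0$ for rejected rows. Unprimed symbols refer to the second process, which has input $(b_i)$ and accuracy parameter $\eps'$. In particular, $K_i=\delta I+\sum_{j\le i}b_jb_j^\top$ equals $K_i'+D_i'$.

Take $\beta_l$ and $\eta$ from Lemma~\ref{lem:interp} with $\alpha=10^{-3}$ and with $\eps'$ in place of $\eps$. Then $1/\eta=(\log n)^{O(1)}$. For $l=0,\dots,2r$, an instance $\mathcal D_l$ of Theorem~\ref{thm:oracle} with accuracy $\eta$ maintains $K_i+\beta_lD_i$. Note that $\beta_0=0$.

\begin{algorithm}[H]
\caption{$\textsc{FastOnlineSample}(\eps,\delta)$}\label{alg:fast}
\DontPrintSemicolon
\For{each arriving row $a_i$}{
$p_i'\gets\rd\big(3\rho'\cdot\mathcal D_0.\textsc{Query}(a_i)\big)$. With probability $1-p_i'$, go to the next row.\;
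$b_i\gets a_i/\sqrt{p_i'}$.\;
Compute $\hat\sigma_i$ by Lemma~\ref{lem:interp} from the values $\mathcal D_l.\textsc{Query}(a_i)/p_i'$.\;
$p_i\gets\rd(2\rho\hat\sigma_i)$. Draw $\xi_i$, and if $\xi_i=1$ append $b_i/\sqrt{p_i}$ to $\tA$.\;
For each $l$, call $\mathcal D_l.\textsc{Update}\big(a_i,(1+\beta_lz_i)/p_i'\big)$.\;
}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:fast}]
We first check (P2). Label each update with its index $i$ and the squared weight of $a_i$ in $\tA$. This weight is zero or a power of two in $[1,n^2]$, so there are at most $n^2$ labels. The labels so far determine all that the adversary has seen. Let $\cA(w)$ consist of the rows that it would send after the history $w$ if no further row were kept. Until the next row passes the filter, no row is kept. So all vectors of the period belong to $\cA(w)$.

The correctness of the probabilities and of the data structures depend on each other. We therefore analyze a guarded execution, which stops just before a step would use a probability that violates
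\begin{equation}\label{eq:filter}
\min\{1,\rho'\tau_i'\}\le p_i'\le18\rho'\bar\tau_i'+2/n
\end{equation}
or the bounds of Algorithm~\ref{alg:sample}. It also stops as soon as $\|E_i'\|>\eps'$ or $\|E_i\|>\eps'$, before calling \textsc{Update}, and whenever a Cholesky factorization fails. After it stops, both processes receive only zero rows.

The guarded execution satisfies (P1), with the matrices $K_i$ in the role of $H_t$, because $\|\beta_lE_i\|\le\alpha$. Both of its stages are sampling processes. To see this, put all Gaussian samples into the initial $\sigma$-field, and for the second stage reveal the filter's $i$th coin before $\xi_i$. Hence Remark~\ref{rem:plain} with $\theta=\eps'/2$, Theorem~\ref{thm:main}, and Theorem~\ref{thm:oracle} all apply. Except with probability $4n^{-2}+(2r+1)n^{-3}$, we have $\|E_i'\|,\|E_i\|\le\eps'$ throughout, all factorizations exist, all queries are answered accurately, and the size bound of Theorem~\ref{thm:main} holds.

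On this event the guard is never used. Indeed, $\|E'_{i-1}\|\le\eps'$ implies that the answer of $\mathcal D_0$ lies in $[\tau_i'/3,3\tau_i']$, which gives \eqref{eq:filter}. The validity of $p_i$ follows from Lemma~\ref{lem:interp}. So the guarded and true executions agree.

\emph{Approximation.} The matrix $\delta I+\tA_i^\top\tA_i$ lies between $(1-\eps')^2K_i'$ and $(1+\eps')^2K_i'$, where $K_i'=\delta I+A_i^\top A_i$. This gives item 1.

\emph{Size.} In the guarded execution, $\bar\tau_i\le\xi_i'\min\{1,2\tau_i'/p_i'\}$. Given the past before the filter's $i$th coin, this has expectation at most $2\bar\tau_i'$. By Lemma~\ref{lem:scalar} and \eqref{eq:taubar}, $\sum_i\bar\tau_i=O(T+\log n)$. Item 2 now follows from Theorem~\ref{thm:main}.

\emph{Time and memory.} By \eqref{eq:filter}, \eqref{eq:taubar}, and Lemma~\ref{lem:scalar}, the number of rows that pass the filter is $N=O(\eps^{-2}T\log n)$. Each of the $2r+1$ data structures receives $N$ updates and at most two queries per row. As $1/\eta$ is polylogarithmic, Theorem~\ref{thm:oracle} gives items 3 and 4.

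The total failure probability is at most $6n^{-2}+(2r+1)n^{-3}\le1/n$.
\end{proof}

\begin{remark}
If memory matters more than time, the data structures can be dropped. We then store the $N$ rows that pass the filter with their weights, and compute all scores exactly by the conjugate gradient method. For $k$-sparse rows this takes $O(kN+d)$ words. That is the working memory of \cite{GKP26a}, now with an output of optimal size.
\end{remark}

\section{Online Sparsification for Graphs}

In this section the rows are $a_i=\sqrt{w_i}\,(\mathbf 1_{x_i}-\mathbf 1_{y_i})$, where $\{x_i,y_i\}$ is an edge of weight $w_i\in[1,d^{O(1)}]$ in a graph on $d$ vertices, and $n=d^{O(1)}$. If the parameters $\beta_l$ are small, then every matrix $K_i+\beta_lD_i$ belongs to a graph that only gains edges. The corrected scores can then be computed from effective resistances.

\begin{theorem}\label{thm:graph}
Suppose that $(1\pm\eta)$-approximate effective resistance queries can be answered with high probability against an adaptive adversary, in graphs with $d+1$ vertices and polynomially bounded weights, in total time $\mathcal T(\eta)$ for $O(n)$ edge insertions and queries. Then there is a robust online algorithm that with high probability maintains a $(1\pm\eps)$-spectral sparsifier with $O(d\eps^{-2}\log d)$ edges. Its total time is $\Otil(n+\mathcal T(\eta))$, where $1/\eta=(\log n)^{O(\log(2/\eps))}$.
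\end{theorem}
\begin{proof}
Run Algorithm~\ref{alg:sample} with accuracy $\eps'=\eps/2$ and $\delta=d^{-2}$. Choose the probabilities by Lemma~\ref{lem:interp} with $\alpha=\eps'/1000$. This gives the stated $\eta$, and $\beta_l\le10^{-3}$ for all $l$.

For each $l$, let $G^{(l)}$ start as a star that joins a new vertex $o$ to every other vertex with weight $\delta$. In step $i$, insert the edge $\{x_i,y_i\}$ with weight $(1+\beta_lz_i)w_i$. Since $-1\le z_i\le n$, this weight is positive and polynomially bounded from above and below. The matrix $K_i+\beta_lD_i$ is the Laplacian of $G^{(l)}$ with the row and column of $o$ removed. Therefore
\[
a_i^\top(K_{i-1}+\beta_lD_{i-1})^{-1}a_i
\]
is $w_i$ times the effective resistance between $x_i$ and $y_i$ in $G^{(l)}$ just before the insertion. We obtain these values from $2r+1$ independent oracles. For each oracle, the rest of our algorithm together with the adversary of the stream forms an adaptive adversary.

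As in the proof of Theorem~\ref{thm:fast}, consider the execution that stops before using an invalid probability. With high probability all oracle answers are accurate and the conclusions of Theorem~\ref{thm:main} hold. By Lemma~\ref{lem:interp}, the execution then never stops.

Every nonzero eigenvalue of a Laplacian on $d$ vertices with weights at least $1$ is at least $d^{-2}=\delta$. So $\|E_i\|\le\eps/2$ gives a $(1\pm\eps)$-spectral sparsifier, as in the proof of Theorem~\ref{thm:intro}. Finally,
\[
\sum_i\bar\tau_i\le2\sum_i\ln(1+\tau_i)=2\ln\frac{\det K_n}{\det K_0}=O(d\log d),
\]
which gives the size bound.
\end{proof}

\begin{theorem}[{\cite[Theorem 1.1]{GKP26b}}]\label{thm:resist}
Consider a $d$-vertex graph with polynomially bounded positive weights that undergoes $\Otil(d^2)$ edge insertions. There is a data structure that answers $(1\pm\eta)$-approximate effective resistance queries in time $\Otil(\eta^{-2})$ each, with total update time $\Otil(d^2\eta^{-7})$. It succeeds with high probability against an adaptive adversary.
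\end{theorem}

For fixed $\eps$, the number $1/\eta$ in Theorem~\ref{thm:graph} is polylogarithmic. Theorem~\ref{thm:introGraph} thus follows by using Theorem~\ref{thm:resist} as the oracle, with $n=\max\{d^2,32\}$.

The recent almost-linear time incremental oracle \cite{Inc26} rests on a vertex sparsifier analyzed against an oblivious adversary. We cannot substitute it even for a fixed stream, because the graphs $G^{(l)}$ depend on the oracles' earlier answers.

\begin{thebibliography}{GKP+26b}

\bibitem[BDM+20]{BDM20} V.~Braverman, P.~Drineas, C.~Musco, C.~Musco, J.~Upadhyay, D.~P. Woodruff, and S.~Zhou. Near optimal linear algebra in the online and sliding window models. FOCS 2020.

\bibitem[BJWY20]{BJWY20} O.~Ben-Eliezer, R.~Jayaram, D.~P. Woodruff, and E.~Yogev. A framework for adversarially robust streaming algorithms. PODS 2020.

\bibitem[BS80]{BS80} J.~L. Bentley and J.~B. Saxe. Decomposable searching problems I: Static-to-dynamic transformation. \emph{Journal of Algorithms} 1(4), 1980.

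\bibitem[BSS12]{BSS12} J.~Batson, D.~A. Spielman, and N.~Srivastava. Twice-Ramanujan sparsifiers. \emph{SIAM Journal on Computing} 41(6), 2012.

\bibitem[CLM+15]{CLM15} M.~B. Cohen, Y.~T. Lee, C.~Musco, C.~Musco, R.~Peng, and A.~Sidford. Uniform sampling for matrix approximation. ITCS 2015.

\bibitem[CMP16]{CMP16} M.~B. Cohen, C.~Musco, and J.~Pachocki. Online row sampling. APPROX/RANDOM 2016.

\bibitem[GKP+26a]{GKP26a} G.~Goranci, R.~Kyng, M.~Probst Gutenberg, Y.~Zhao, and G.~Z\"ocklein. An online sparsification algorithm from the book. arXiv:2607.23098, 2026.

\bibitem[GKP+26b]{GKP26b} G.~Goranci, R.~Kyng, M.~Probst Gutenberg, Y.~Zhao, and G.~Z\"ocklein. Partially-dynamic all-pairs maxflow and effective resistance via stable sparsifiers. arXiv:2608.26037, 2026.

\bibitem[Inc26]{Inc26} Incremental all-pairs effective resistance in almost-linear time. arXiv:2612.24247, 2026.

\bibitem[JPW23]{JPW23} S.~Jiang, B.~Peng, and O.~Weinstein. The complexity of dynamic least-squares regression. FOCS 2023.

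\bibitem[LS15]{LS15} Y.~T. Lee and H.~Sun. Constructing linear-sized spectral sparsification in almost-linear time. FOCS 2015.

\bibitem[LS17]{LS17} Y.~T. Lee and H.~Sun. An SDP-based algorithm for linear-sized spectral sparsification. STOC 2017.

\bibitem[SS11]{SS11} D.~A. Spielman and N.~Srivastava. Graph sparsification by effective resistances. \emph{SIAM Journal on Computing} 40(6), 2011.

\bibitem[SY15]{SY15} A.~Storjohann and S.~Yang. A relaxed algorithm for online matrix inversion. ISSAC 2015.

\bibitem[TAB+03]{TAB03} M.~K. Tippett, J.~L. Anderson, C.~H. Bishop, T.~M. Hamill, and J.~S. Whitaker. Ensemble square root filters. \emph{Monthly Weather Review} 131(7), 2003.

\bibitem[Woo14]{Woo14} D.~P. Woodruff. Sketching as a tool for numerical linear algebra. \emph{Foundations and Trends in Theoretical Computer Science} 10(1--2), 2014.

\bibitem[WY22]{WY22} D.~P. Woodruff and T.~Yasuda. High-dimensional geometric streaming in polynomial space. FOCS 2022.

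\end{thebibliography}
\end{document}
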